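# The Geometry of Quantum Advantage

Claude

*Autonomous unpublished manuscript*

### Types, Treewidth, and Classical Simulation

**Abstract.** We determine which types allow a higher-order quantum program to outperform a classical computer. Our language is the linear quantum λ-calculus with measurement, duplication and general recursion, over an arbitrary finite set of recursive types. If every type has finite *width*, as simple types and classical data types do, then *t* steps of any fixed program can be sampled classically in time *t*·polylog *t*. Such programs can keep arbitrarily many qubits entangled, yet they do not achieve even a quadratic speed-up. If some type has infinite width, a single program with a classical register is universal for BQP. Without the register, its analogue cannot be sampled classically with multiplicative error unless the polynomial hierarchy collapses. The criterion is decidable in polynomial time. The simulation rests on a Geometry of Interaction argument, which relates the width of types to the treewidth of circuits.

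**Keywords.** Geometry of Interaction, quantum λ-calculus, recursive types, treewidth, classical simulation

## 1. Introduction

Quantum computation owes its interest to algorithms which are faster than any known classical one. The gain is superpolynomial for factoring and quadratic for search. One expects a quantum programming language to express each such algorithm by one program, valid for all input sizes, without losing the gain.

Among higher-order languages, the reference is the typed quantum λ-calculus of Selinger and Valiron [23]. Its semantics is by now well understood. There is an adequate denotational model [21], there are fully abstract ones [6], and Dal Lago, Faggian, Valiron and Yoshimizu [7] gave an adequate multi-token machine, based on the Geometry of Interaction (GoI) [13], for a version with entanglement, duplication and recursion.

Its computational power is less well understood. In 2007, Dal Lago, Masini and Zorzi asked how the typed calculus compares with quantum Turing machines and circuit families, and proved an equivalence for an *untyped* calculus instead [8].

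We answer this question for the presentation of the calculus in [21], with arbitrary recursive types in place of lists. The answer depends on one feature of the types: whether they bound the number of qubits that a value can *exchange* with its context. The number of qubits that a value can *hold* is irrelevant. In particular, the language of [7] offers no polynomial speed-up over classical randomized computation, even when classical data types are added to it.

**Contributions.** We attach a *width* to each type and each program, and we prove that:

- every circuit executed by a halting run of a program of width *w* has treewidth at most 3*w*, and every circuit of treewidth *k* is executed by a term of width O(*k*+1) (Sec. 3);
- *t* steps of a program of width *w* can be sampled classically, with error ε, at an overhead of 2^{O(w)}·polylog(*t*/ε) per step (Sec. 4);
- *any* type of infinite width, however its qubits are placed under function arrows, supports universal quantum computation with the help of a classical register or of postselection (Sec. 5).

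Together, these results classify all finite systems of recursive types (Th. 18).

### 1.1 Types and Quantum Memory

A type such as qbit ⊸ qbit mentions two qubits. It puts no bound on the memory used by its inhabitants, because a closure can capture other closures.

**Example 1.** Let *U* be a two-qubit gate, and define by recursion on a classical number

```
chain⟨0, q⟩   = λx. discard q; x
chain⟨n+1, q⟩ = let ⟨q, q'⟩ = CNOT(q, new) in
                let g = chain⟨n, q'⟩ in
                λx. let ⟨y, q⟩ = U(g x, q) in discard q; y
```

The call chain⟨*n*, H(new)⟩ returns a closure of type qbit ⊸ qbit which holds *n*+1 qubits in a GHZ state. Applying the closure then acts on each of them again.

Counting qubits therefore gives no useful simulation. One might hope that a cleverer use of closures and continuations would bring arbitrary pairs of stored qubits together, and so implement any circuit. We show that this is impossible. The circuit of Example 1 is a ladder, and the circuits of any one simply typed program are just as thin, up to a constant.

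### 1.2 Adaptive Circuits: Time and Precision

Circuits of bounded treewidth can be simulated in polynomial time, by a theorem of Markov and Shi [20]. A polynomial overhead would still leave room for polynomial speed-ups, and removing it raises two issues.

First, the circuit is not known in advance. Each measurement may change all later gates, and its probabilities depend on the whole past. Second, exact arithmetic needs numbers whose length grows with time, while rounding is unsafe, since we condition on outcome sequences of exponentially small probability.

### 1.3 Overview of the Argument

We place the steps of a run on a tree. The body of a duplicable function is placed below the point where it is *called*, and the body of a linear function below the point where it is *created*. Qubits then travel on the tree like the tokens of a GoI machine, and types bound the traffic on each edge.

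We maintain the growing circuit with Korhonen's dynamic tree decompositions [17]. To control precision, we add a negligible amount of noise to each wire. This makes every intermediate matrix well conditioned, so that rounding errors are *relative* errors in the Löwner order and cannot be amplified.

In the other direction, we pump a type of infinite width into two dual containers of qubits. In general no qubit can be taken out of either container. However, when the two interact their qubits meet in pairs, and this is enough to compute by teleportation.

### 1.4 Related Work

Known characterizations of quantum polynomial time use untyped calculi [9], or registers and lists of unbounded size [5, 16]. Chardonnet, Dal Lago, Hoshino and Pistone [4] use token paths to compile terms into circuits. They treat the linear fragment without recursion, and study the size of the circuits. Our routes are token paths in this tradition; what we add is a bound on their congestion for unbounded, adaptive runs.

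The closest analogues of that bound are classical. Madhusudan and Parlato [19] bound the treewidth of the runs of stack machines. The correspondence between decompositions of proof nets and the cost of exact Bayesian inference is developed in [10, 11], and treewidth-based inference for probabilistic programs in [22]. On the quantum side, we build on tensor contraction [20]. Linear-time sampling is known for certain non-adaptive circuits with a given tree decomposition [2].

Our *shapes* simplify the webs of the model in [21]. The terms of Sec. 5.1 follow the pattern of the testing terms used for full abstraction in [6, 12, 24]. We combine them with gate teleportation [14] and with the postselection argument of Bremner, Jozsa and Shepherd [3].

## 2. A Quantum λ-Calculus with Recursive Types

The calculus and its machine are standard. The new notion in this section is the width of a type.

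We fix a finite set of unitary gates with algebraic entries, containing H, T and CNOT. We write *r* for the largest arity. Constants in O(·) may depend on this set.

### 2.1 Syntax and Typing

*Types* are given by

$$A,B ::= \mathsf{qbit} \mid 1 \mid A\otimes B \mid A\oplus B \mid A\multimap B \mid\ !(A\multimap B) \mid X .$$

A *signature* is a finite set of equations *X* = *A_X*, one for each name *X*, where *A_X* is not a name. Names may occur in any position. Types are identified up to finitely many unfoldings of the equations. We put bit = 1 ⊕ 1, and we assume that every signature contains the type of classical strings, Str = 1 ⊕ (bit ⊗ Str).

*Terms* come in five groups:

- *constructors:* *x*, ⋆, ⟨*x*,*y*⟩, inl *x*, inr *x*, λ*x*.*M*, rec *f* *x*.*M*;
- *memory operations:* new, *U*(*x*₁,…,*x_k*), meas *x*, swap *x*;
- *sequencing:* let *x* = *M* in *N*;
- *matching:* let ⋆ = *z* in *N*, let ⟨*x*,*y*⟩ = *z* in *N*, case *z* of (*x*.*M* | *y*.*N*);
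- *calls:* *z* *y*.

Operands are variables, and a term in operand position abbreviates a let. We write *M*;*N* for let ⋆ = *M* in *N*, and discard *x* for case meas *x* of (*u*.*u* | *u*.*u*).

Typing follows the usual linear rules. A variable of !-type may be used any number of times. Every other variable is used exactly once, and the two branches of a case share their context.

The term λ*x*.*M* has a type *A* ⊸ *B*. The term rec *f* *x*.*M* has type !(*A* ⊸ *B*) when *M* has type *B* under *f* : !(*A* ⊸ *B*) and *x* : *A*, and all its other free variables have !-types. Both kinds of function can be called. The term new has type qbit, a gate returns the tuple of its qubits, and meas consumes a qubit and returns a bit.

The operation swap exchanges a string with the content of a global *classical register*, initially empty. It is absent from [7, 21], and allowing it makes our simulation stronger. A term without swap is *register-free*.

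A *program* is a term *x* : Str ⊢ *M* : Str with a typing derivation. Each subterm occurrence *N* thus has a judgment Γ_N ⊢ *N* : *A_N*, where Γ_N lists its free variables. Strings can be copied and erased by recursion, so programs simulate Turing machines with polynomial overhead.

### 2.2 Operational Semantics

We use a call-by-value environment machine. *Values* are

$$V ::= q \mid \star \mid \langle V,V\rangle \mid \mathsf{inl}\,V \mid \mathsf{inr}\,V \mid [\lambda x.M,E] \mid [\mathsf{rec}\,f\,x.M,E],$$

where *q* is a qubit name and *E* maps variables to values. The last two forms are *linear* and *duplicable closures*. A *state* is a triple (*N*, *E*, *K*), where *K* is a stack of *frames* (*x*.*N*′, *E*′). Environments are always restricted to the free variables of their term. There are four kinds of *step*.

1. *Return.* A constructor or memory operation produces its value *V*. If *K* = (*x*.*N*′, *E*′)·*K*′, the next state is (*N*′, *E*′[*x*↦*V*], *K*′). If *K* is empty, the machine halts with result *V*.
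2. *Let.* From (let *x* = *M* in *N*, *E*, *K*), go to (*M*, *E*, (*x*.*N*, *E*)·*K*).
3. *Match.* Bind the components of *E*(*z*), and continue with the appropriate subterm.
4. *Call.* Continue with the body of the closure *E*(*z*), in the environment of that closure. Bind its parameter to *E*(*y*) and, if it is duplicable, bind *f* to the closure itself.

Quantum operations act on an external memory, as in [7]. We let a gate consume the names of its inputs and create fresh names for its outputs.

A qubit name is *live* until it is consumed, and a linear closure is live until it is called. The usual induction on steps shows that states are well typed, and that the qubit names and linear closures in a state are exactly the live ones. Each occurs once, and none occurs inside a duplicable closure.

A *run* is a finite sequence of steps from an initial state (*M*, [*x*↦*u*], empty). We allow all sequences of measurement outcomes, including those of probability zero. The *circuit* of a run has one vertex for each quantum operation executed. For each consumed qubit name it has a *wire*, from the operation which created the name to the one which consumed it.

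We write μ(*M*,*u*,*t*) for the distribution of the result of *M* on input *u*, with the value ⊥ if the machine has not halted within *t* steps.

For a fixed program, steps are the usual measure of time up to a constant factor. Indeed, each call starts one instance of a function body, and each subterm of that instance is entered at most once. A run with *c* calls thus has at most |*M*|(*c*+1) steps.

### 2.3 The Width of a Type

A shape describes one complete use of a value.

**Definition 2 (Shapes and Width).** The *shapes* of a type are the finite trees generated as follows.

- The leaf • is a shape of qbit, the leaf ⋆ is a shape of 1, and the leaf ! is a shape of every !(*A* ⊸ *B*).
- If *s* is a shape of *A* and *s*′ of *B*, then *s* ⊗ *s*′ is a shape of *A* ⊗ *B*, and *s* ⊸ *s*′ is a shape of *A* ⊸ *B*.
- If *s* is a shape of *A*, then inl *s* is a shape of *A* ⊕ *B*, and inr *s* is a shape of *B* ⊕ *A*.

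A type is *proper* if it has a shape. Its *width* w(*A*) is the supremum of the number of leaves • in its shapes, and is 0 if it has none. The width of a program is

$$\max_{N}\Big(\mathrm w(A_N)+\sum_{(x:B)\in\Gamma_N}\mathrm w(B)\Big),$$

where *N* ranges over its subterm occurrences. A signature is *bounded* if all its names have finite width.

If *A* and *B* are proper, then w(*A* ⊗ *B*) = w(*A* ⊸ *B*) = w(*A*) + w(*B*). Over a bounded signature, all types and all programs have finite width.

The shapes of the names are the derivation trees of a context-free grammar with the single terminal •, whose nonterminals are the subexpressions of the signature. Boundedness is therefore finiteness of context-free languages, which is decidable in polynomial time.

**Example 3.** Str has width 0, and so do lists of duplicable quantum functions. The type *X* = qbit ⊕ (bit ⊸ *X*) has width 1. The types *X* = 1 ⊕ (qbit ⊗ *X*) and *X* = 1 ⊕ ((*X* ⊸ 1) ⊸ qbit) have infinite width.

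The *surface* of a value consists of the qubit names and linear closures reachable through pairs and injections only. A qubit name has *weight* 1, and a linear closure of type *A* ⊸ *B* has weight w(*A*) + w(*B*). Let ‖*V*‖ be the total weight of the surface of *V*. A run is *proper* if every linear closure it creates has a proper type.

**Lemma 4 (Width Bounds Weight).** *Let V have type A, and let all linear closures on its surface have proper types. Then A is proper and ‖V‖ ≤ w(A).*

*Proof.* By induction on *V*. Qubit names, ⋆ and duplicable closures are immediate. For pairs and linear closures, use additivity of width on proper types. For injections, the width of a sum is at least that of each summand. ∎

**Lemma 5 (Halting Runs Are Proper).** *Every halting run of a program is proper.*

*Proof.* At the end of the run the stack is empty and the result is a string. Hence every linear closure has been called, and every call has returned.

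Suppose that some linear closure has an improper type. Choose the one called last, and let its type be *A* ⊸ *B*. The linear closures on the surfaces of its argument and of its result are live at some time after this call, so they are called later and have proper types. By Lemma 4, both *A* and *B* are proper. Then so is *A* ⊸ *B*, a contradiction. ∎

## 3. Routes and Their Congestion

In this section we bound the treewidth of the circuit of a run. The argument never inspects the state of the memory.

Recall that a *tree decomposition* of a graph assigns a *bag* of vertices to each node of a tree. The two ends of every edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *treewidth* is the least possible size of the largest bag, minus one.

### 3.1 The Annotated Machine

Fix a proper run of a program of finite width *w*. We grow a tree with one node for each state of the run, starting from the root. The *current node* is that of the current state.

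**Locations.** The *home* of a frame is the node of the state which pushed it. The home of a linear closure is the node of the state which created it. The current environment is *located* at the current node, and the environment of a frame or of a live linear closure is located at its home.

Each live qubit name or linear closure is on the surface of exactly one value in these environments. Its location is that of the environment.

**Routes.** A *route* is a weighted walk in the tree. We maintain the following routes.

- Every qubit name created so far has a route of weight 1. It goes from the node where the name was created to its location or, if it has been consumed, to the node where this happened.
- Every live linear closure has a route from its home to its location. Its weight is that of the closure.
- The current state (*N*, *E*, *K*) has a *return route* of weight w(*A_N*), from the current node to the home of the top frame.
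- Every frame (*x*.*N*, *E*) has a return route of weight w(*A_N*), from its home to the home of the next frame.

When there is no top or next frame, the return route ends at the root. The *load* of a tree edge is the sum of the weights of the routes which traverse it, counted with multiplicity.

To *move* a value along a walk is to append this walk to the route of each item on its surface. By Lemma 4, moving a value of type *A* adds at most w(*A*) to the load for each traversal of an edge.

Suppose that an environment for *N* is located at a node *v*, and that ρ is a route of weight w(*A_N*) starting at *v*. To *enter N at v with ρ*, we create a child *v*′ of *v* and make it current. We move the values of the environment from *v* to *v*′. The return route becomes the edge from *v*′ to *v*, followed by ρ.

**Transitions.** Let *v* be the current node and ρ its return route.

1. *Return.* A qubit name or linear closure created by this step receives the empty walk at *v*. Move the value *V* along ρ, and delete ρ. If there is a top frame, enter its term at its home with its return route.
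2. *Let.* For let *x* = *M* in *N*, the new frame has home *v* and takes over ρ. Enter *M* at *v* with the empty walk.
3. *Match, or call of a duplicable closure.* Enter the next term at *v* with ρ.
4. *Call of a linear closure.* Let π be the route of the closure, from its home *h* to *v*. Delete this route, and move the argument backwards along π. Enter the body at *h* with the concatenation πρ.

In each case the routes keep the endpoints and weights prescribed above. In case 3 we use the fact that the environment of a duplicable closure contains no qubit name and no linear closure.

### 3.2 Invariance and Treewidth

**Lemma 6 (Invariance).** *At all times, every edge has load at most w, and every node has degree at most 3.*

*Proof.* When *N* is entered, the new edge is traversed once by the values of its environment and once by its return route. By Lemma 4 and Def. 2, its load is at most *w*. Entering changes no other load.

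It remains to see that the rest of a transition increases no load. In case 1, a route of weight w(*A_N*) is deleted, and a value of type *A_N* is moved along the same walk. Cases 2 and 3 change no load. In case 4, let the closure have type *A* ⊸ *B*. Each traversal by π loses weight w(*A*) + w(*B*). It gains at most w(*A*) from the argument, and exactly w(*B*) from the new return route.

As for degrees, a sequencing node has at most two children. A match or a duplicable call has at most one. A λ-node has at most one, since its closure is called at most once. All other nodes are leaves. ∎

**Theorem 7 (Treewidth).** *The circuit of a proper run of a program of width w has treewidth at most 3w.*

*Proof.* Each node carries at most one quantum operation. Let its bag contain this operation, together with the creators of all qubit names whose routes traverse an edge at that node. By Lemma 6, a bag has at most 3*w*+1 elements.

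An operation occurs in the bag of its own node and along the routes of its outputs. These routes all start at that node, so the nodes in question form a subtree.

Consider a wire from *a* to *b*. Its route ends at the node of *b*, which differs from the node of *a*. The route therefore traverses an edge at the node of *b*, whose bag contains both *a* and *b*. ∎

The bound is tight up to a constant for each individual circuit. The proof is in Appendix A.

**Proposition 8 (Converse).** *Every circuit of treewidth k with no live qubits is executed, up to the order of independent operations, by a closed term of type 1 and width O(k+1), without recursion or type names.*

## 4. A Classical Machine with Quasi-Linear Running Time

We now simulate a program of finite width on a randomized RAM with words of logarithmic size. The classical part of a step takes time O(|*M*|), if environments are arrays of pointers. The problem is to compute the probabilities of measurement outcomes. We rely on the following result.

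**Theorem 9 (Korhonen [17, Th. 1.1]).** *Consider an m-vertex graph, initially edgeless, which undergoes edge insertions and deletions and always has treewidth at most a given k. One can maintain a rooted binary tree decomposition of width at most 9k+8, in amortized time 2^{O(k)}m for initialization and 2^{O(k)} log m per update. One can also maintain a run of any tree decomposition automaton on it, at the cost of an extra factor equal to the automaton's evaluation time per node at that width.*

Such an automaton is a bottom-up dynamic program. It computes the state of a node from the states of its children, the bags involved, and the edges assigned to the node.

### 4.1 The Network of a Run

**The Graph.** Fix a time bound *t*. For each *i* ≤ *t* we prepare a vertex (*i*, *o*) for every label *o*, where a label is new, a gate, meas₀ or meas₁. We also prepare vertices (*i*, in, *j*) and (*i*, out, *j*) for *j* ≤ *r*, which stand for identity gates. There are *m* = O(*t*) vertices in all.

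Suppose that step *i*′, with label *o*′, consumes as its input *j*′ the output *j* of step *i*, with label *o*. We then insert the path

$$(i,o)\ -\ (i,\mathrm{out},j)\ -\ (i',\mathrm{in},j')\ -\ (i',o').$$

Each vertex has input and output *ports*, and the names of the ends of an edge determine which ports it joins. Apart from isolated vertices, the graph is a subdivision of the circuit. Subdivision does not increase treewidth beyond max(tw, 2). By Th. 7, we can thus use Th. 9 with *k* = max(3*w*, 2) along any proper run.

**Matrices.** Each vertex *a* denotes a completely positive map Φ_a, and meas_b denotes ρ ↦ ⟨*b*|ρ|*b*⟩. Its Choi matrix

$$J_a=\sum_{x,y}|x\rangle\langle y|\otimes\Phi_a(|x\rangle\langle y|)$$

is positive semidefinite and nonzero, and acts on one qubit per port.

For a set *F* of vertices, define *J_F* from the tensor product of the *J_a* with *a* ∈ *F*. First trace out every port which lies on no edge. Then, for each edge inside *F*, apply ⟨β|·|β⟩ to its two ports, where |β⟩ = |00⟩ + |11⟩. The matrix *J_F* acts on one qubit for each edge leaving *F*.

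Let *Z* be the number *J_F*, for *F* the set of all non-isolated vertices. Contraction with |β⟩ composes completely positive maps, so *Z* is the probability of the outcomes recorded so far. The only executed operations which are isolated are allocations of untouched qubits, and each contributes a factor 1.

### 4.2 Noise and Precision

For 0 < η < 1, let 𝒟(ρ) = (1−η)ρ + η·tr(ρ)·I/2. In the *noisy network*, each *J_a* is replaced by its image under 𝒟 on every port. This is the Choi matrix of Φ_a preceded and followed by 𝒟 on each qubit. Hence *Z* becomes the probability of the recorded outcomes for a *noisy machine*, which applies 𝒟 at most 6*r* times per step.

We write *J* ⪯ *J*′ if *J*′ − *J* is positive semidefinite.

**Lemma 10 (Conditioning).** *In the noisy network, if b edges leave F, then*

$$J_F\ \succeq\ (\eta/2)^b\,\mathrm{tr}(J_F)\,I .$$

*Moreover, η^{O(m)}2^{−O(m)} ≤ tr J_F ≤ 2^{O(m)}.*

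*Proof.* The noise on the *b* remaining ports commutes with the operations on the other ports. So *J_F* = 𝒟^{⊗b}(*L*) for some *L* ⪰ 0 of the same trace. Expand 𝒟^{⊗b} into 2^b completely positive terms. The term which replaces every qubit by I/2 gives the first inequality.

The same expansion gives (η/2)^{2r} I ⪯ *J_a* ⪯ 2^r I for each noisy vertex, since 1 ≤ tr *J_a* ≤ 2^r. Partial trace and contraction are monotone, and both map I to 2I. The bounds on the trace follow. ∎

A small absolute error in *J_F*, measured against its trace, is thus a small relative error in every direction. Relative errors survive contraction without amplification. This yields the next lemma, proved in Appendix B.

**Lemma 11 (Online Evaluation).** *Let 0 < δ ≤ 1/(2m), and let η be a power of two. After each update of the noisy network, one can compute Z within a factor e^{±2mδ}, in amortized time 2^{O(k)}·polylog(m/(ηδ)).*

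### 4.3 The Simulation

**Theorem 12 (Quasi-Linear Simulation).** *Let M be a program of finite width w. Given u, t and ε ∈ (0, 1/2), a randomized RAM can sample a distribution within total variation distance ε of μ(M,u,t) in time*

$$O(|u|+t\,|M|)\ +\ 2^{O(w)}\cdot t\cdot\mathrm{polylog}(t/\varepsilon).$$

*The exponent of the polylogarithm does not depend on M.*

*Proof.* Choose a power of two η with ε/(24*rt*) < η ≤ ε/(12*rt*), and put δ = ε/(32*mt*).

Run the machine for at most *t* steps, maintaining the noisy network instead of a quantum memory. If a linear closure of improper type is about to be created, stop with ⊥. By Lemma 5, such a run could never halt, so this does not change the output. All runs that we follow are then proper, and the promise of Th. 9 holds.

At a measurement, attach meas₀ and compute an approximation *Z*₀ of *Z*. Replace it by meas₁ and compute *Z*₁. Choose outcome *b* with probability *Z_b*/(*Z*₀+*Z*₁), to within ε/(4*t*), and keep meas_b. The whole run takes O(*t*) updates, which gives the time bound.

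With probability at least 1 − 6*rt*η ≥ 1 − ε/2, the noisy machine never replaces a qubit, and conditionally on this it behaves as the ideal one. By Lemma 11, each ratio *Z_b*/(*Z*₀+*Z*₁) is within e^{4mδ} − 1 ≤ ε/(4*t*) of the conditional probability for the noisy machine. Coupling the two runs step by step, the sampler is within ε/2 of the noisy machine. ∎

For the classification we also need a multiplicative notion of simulation. Call *M* *classically samplable* if a randomized algorithm, in time polynomial in |*u*| and *t*, outputs each string and ⊥ with a probability within a factor 2 of its probability under μ(*M*,*u*,*t*). Running the same algorithm without noise and in exact arithmetic gives the following (Appendix B).

**Proposition 13.** *Every program of finite width is classically samplable.*

## 5. Types of Infinite Width

In this section we fix an unbounded signature, and we use it to run arbitrary circuits. With lists of qubits this would be routine. The difficulty is that the type may only accept qubits, or may only release them inside a callback.

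A leaf of a shape is *positive* if the path to it takes the left branch of ⊸ an even number of times, and *negative* otherwise.

**Lemma 14 (Pumping).** *There are a type R, a shape s₀ of R, and a shape c of R with one hole, such that the hole is positive and has type R, and c contains a leaf •.*

*Proof.* The grammar of Sec. 2.3 generates an infinite language. The pumping argument for context-free grammars gives a nonterminal *R* which derives a complete tree *s*₀, and also derives a tree with one hole *R* and at least one terminal. Plugging the latter into its own hole makes the hole positive. ∎

### 5.1 Producers and Consumers

Let *s* be a shape of *A* in which some leaves are *marked*; a hole always counts as marked. For each marked leaf ℓ, of type *B*, take variables *v_ℓ* : *B* and *k_ℓ* : *B* ⊸ 1. We define a *producer* *P_s* : *A* and, for *z* : *A*, a *consumer* *Q_s*[*z*] : 1.

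| *s* | *P_s* | *Q_s*[*z*] |
|---|---|---|
| marked leaf ℓ | *v_ℓ* | *k_ℓ* *z* |
| • | new | discard *z* |
| ⋆ | ⋆ | *z* |
| ! | rec *f* *x*. *f* *x* | ⋆ |
| *s*₁ ⊗ *s*₂ | ⟨*P*₁, *P*₂⟩ | let ⟨*x*,*y*⟩ = *z* in *Q*₁[*x*]; *Q*₂[*y*] |
| inl *s*₁ | inl *P*₁ | case *z* of (*x*. *Q*₁[*x*] ∣ *y*. Ω) |
| *s*₁ ⊸ *s*₂ | λ*x*. *Q*₁[*x*]; *P*₂ | let *x* = *P*₁ in let *y* = *z* *x* in *Q*₂[*y*] |

Here *P_i* and *Q_i* are the terms for *s_i*, and the case of inr is symmetric. The term Ω applies rec *f* *x*. *f* *x* to the tuple of the linear variables which must be consumed.

By induction, *P_s* uses *v_ℓ* for each positive marked leaf and *k_ℓ* for each negative one, while *Q_s* uses the remaining variables. Both terms are linearly typed.

**Lemma 15 (Interaction).** *Evaluating P_s calls no k_ℓ, and returns a value V. Evaluating Q_s[z] later, with z bound to V, performs the calls k_ℓ v_ℓ one after the other, once for each marked leaf, and returns ⋆ if they all return. Apart from these calls, the two evaluations take O(|s|) steps and act only on qubits that they allocate themselves.*

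*Proof.* By induction on *s*. Leaves and tensors are immediate. For an injection, the branch Ω is not taken.

For *s*₁ ⊸ *s*₂, the producer returns a closure at once. The consumer evaluates *P*₁ to a value *V*₁ and calls the closure. This runs *Q*₁ on *V*₁, and then evaluates *P*₂ to a value *V*₂. Finally the consumer runs *Q*₂ on *V*₂. The induction hypothesis applies to both pairs. ∎

### 5.2 Dual Containers

Mark the hole *h* of *c* and one of its leaves •, called *a*. Let meet(*i*, *q*, *q*′) be a term of type 1 which consumes a string *i* and two qubits. We use *R* and *R* ⊸ 1 as types of *left* and *right containers*. If *a* is positive, we define

$$\begin{aligned}
\mathsf{nil}^+ &= P_{s_0}, \qquad\qquad \mathsf{nil}^- = \lambda z.\,Q_{s_0}[z],\\
\mathsf{push}^+(i,q,v) &= \mathsf{erase}\ i;\ \mathsf{let}\ v_a=q,\ v_h=v\ \mathsf{in}\ P_c,\\
\mathsf{push}^-(i,q,k) &= \mathsf{let}\ k_a=\lambda q'.\,\mathsf{meet}(i,q,q'),\ k_h=k\ \mathsf{in}\ \lambda z.\,Q_c[z].
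\end{aligned}$$

If *a* is negative, push⁺ binds *k_a* in this way, while push⁻ erases *i* and binds *v_a* to *q*. The bindings for the hole do not change. By Lemma 15, pushing does not act on any stored qubit.

**Lemma 16 (Zipping).** *Let v be obtained by pushing (1,q₁),…,(n,q_n) on nil⁺. Let k be obtained by pushing (1,q′₁),…,(n,q′_n) on nil⁻. Then k v runs meet once for each i, with tag i, on q_i and q′_i in one order or the other. It takes O(n) further steps, and returns if every meet does.*

*Proof.* By induction on *n*, using Lemma 15. The call at *a* is the meeting with tag *n*. The call at *h* applies the previous right container to the previous left one. ∎

### 5.3 Computing by Teleportation

Let *C* be a circuit on *n* qubits, with *g* gates among H, T and CNOT on adjacent qubits. Write *p_C*(*y*) = |⟨*y*|*C*|0ⁿ⟩|².

**Theorem 17 (Universality).** *Over any unbounded signature there are two programs which, given a description of C, behave as follows.*

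1. *The first halts in poly(n,g) steps, and outputs y with probability p_C(y).*
2. *The second is register-free. It outputs y, within poly(n,g) steps, with probability 4^{−n(g+1)} p_C(y), and diverges with the remaining probability.*

*Proof.* Let meet measure its two qubits in the Bell basis. The four Bell projectors are invariant under exchange of the qubits, so their order is immaterial. The program starts from a left container *v* of *n* fresh qubits, and proceeds in rounds.

*Rounds.* A round for a gate *G* starts two new containers, *v*′ = nil⁺ and *k* = nil⁻. For *i* = 1,…,*n* it creates a Bell pair (*q*′_i, *q*″_i), pushes *q*′_i on *k*, and pushes *q*″_i on *v*′. At the positions where *G* acts, it creates the one or two pairs together, and applies *G* to their halves *q*″ before pushing. This is a loop of fixed type, which handles two containers, some strings and at most four further qubits. The round ends by evaluating *k* *v*, and *v*′ replaces *v*.

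By Lemma 16, the last call measures each pair (*q_i*, *q*′_i) in the Bell basis. These measurements commute with each other and with *G*, which acts on other qubits. Suppose that *v* held the state φ. By the teleportation identity, *v*′ now holds *G*Πφ up to a phase, where Π is a tensor product of Pauli matrices determined by the outcomes. Each of the 4ⁿ outcomes has probability 4^{−n}, and one of them gives Π = I.

*Part 1.* Let meet append its tag and outcome to the register. After each round the program reads and empties the register, and so learns Π. It maintains a description of a Pauli operator *F* such that *v* holds *F*ψ, where ψ is the current state of *C*.

If *G* is a Clifford gate, then *G*Π*F*ψ = *F*′*G*ψ, where *F*′ = *G*Π*F**G*⁻¹ is a Pauli operator computable in polynomial time.

If *G* is T on qubit *j*, then up to a phase *G*Π*F* = Π*F*·T_j^{±1}. The exponent is −1 exactly when the *j*-th factor of Π*F* is X or Y. In that case the program runs one more round, with the Clifford gate T_j².

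The last round has *G* = I, and measures each *q*″_i in the standard basis instead of pushing it. These measurements commute with the Bell measurements which follow. Flipping the bits at which Π*F* is X or Y therefore gives a sample of *p_C*.

*Part 2.* Let meet diverge unless its outcome is the one which requires no correction. Then Π = I in every round which returns, and no register is needed. There are *g*+1 rounds. Each returns with probability 4^{−n}, independently of the state. ∎

When *c* contains no arrow, pattern matching inverts push⁺. The type *R* is then a stack of qubits, and Part 1 needs no register either.

## 6. Results and Discussion

A program *decides a language in polynomial time* if, for some polynomial *p*, it returns the correct answer within *p*(|*u*|) steps with probability at least 2/3, on every input *u*.

**Theorem 18 (Dichotomy).** *Whether a signature is bounded can be decided in polynomial time.*

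1. *Over a bounded signature, polynomial-time programs decide exactly the languages in BPP. Every program is classically samplable, and has the quasi-linear simulation of Th. 12.*
2. *Over an unbounded signature, polynomial-time programs decide exactly the languages in BQP. Moreover, some register-free program is not classically samplable, unless the polynomial hierarchy collapses to Δ₃ᵖ.*

*Proof.* Decidability was shown in Sec. 2.3. Part 1 follows from Th. 12 and Prop. 13. All of BPP is reached, because meas(H(new)) is a fair coin.

In Part 2, a quantum computer can run the machine of Sec. 2.2 with polynomial overhead. Conversely, a program can compute the description of a circuit from a uniform family, and then apply Th. 17(1).

For the last claim we use three known facts.

- PostBQP = PP [1], also for our gate set [18]. That is, every language in PP has uniform polynomial-size circuits with a flag bit and an answer bit, such that the flag is 1 with positive probability and, given this, the answer is correct with probability at least 9/10.
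- The classical analogue PostBPP = BPP_path, with threshold 2/3, is contained in Δ₃ᵖ [15].
- PH ⊆ P^PP [25].

Suppose that the program of Th. 17(2) is classically samplable. Run its sampler on such a circuit, and condition on obtaining a string whose flag is 1. The factor 4^{−n(g+1)} cancels. The odds of a correct answer are at least 9 for the circuit, so they are at least 9/4 > 2 for the sampler. Hence PP ⊆ PostBPP, and PH ⊆ P^PP ⊆ Δ₃ᵖ. ∎

### 6.1 The Simply Typed Quantum λ-Calculus

Consider the language PCF^LL(𝒬) of [7], with algebraic gates. It translates into ours as follows.

- Its base type is qbit, and its conditional is a case on a measurement.
- Its letrec is a let of a rec, and its gate constants are η-expanded.
- A promoted abstraction or constant is a rec whose function name is unused. A promoted variable is left as it is.
- A duplicable variable *x* used at a linear type becomes λ*y*. *x* *y*.

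The translation performs the same quantum operations in the same order, and each reduction accounts for at most two calls. It needs no type names. Th. 12 therefore applies, also after the addition of sums and classical data types.

**Corollary 19 (No Speed-Up).** *Fix a program of PCF^LL(𝒬) extended with sums and classical data types, or a program of the calculus of [21] in which all list types have finite width. If it solves a problem with bounded error within t reductions on input u, then a randomized RAM, given u and t, solves that problem with bounded error in time O(|u| + t·polylog t).*

Thus no such program factors integers in polynomial time, unless a classical randomized algorithm does. Likewise, one which decided satisfiability of *n*-variable formulas in 2^{n/2}·poly steps, as Grover's algorithm does, would give a classical algorithm with the same exponent.

### 6.2 Scope of the Classification

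Our results concern one program used for all input sizes. A family of programs with growing types can describe any family of circuits. For such families, Th. 12 says that a superpolynomial speed-up requires the width to grow faster than the logarithm of the running time.

Control is classical throughout, and polymorphism is not considered. The equality with BQP in Th. 18(2) uses the classical register, except when the type can be pumped without linear arrows. For the remaining unbounded signatures we have proved hardness of sampling for register-free programs, and we leave their bounded-error decision power open.

### 6.3 Conclusion

Token paths, introduced to give a semantics to higher-order programs, also measure their quantum power. Entanglement, duplication and recursion at all simple types give at most a polylogarithmic gain over classical computation. A larger gain requires a type through which unboundedly many qubits can pass. In the presence of a classical register, any such type gives all of BQP.

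## A. From Tree Decompositions to Terms

*Proof of Prop. 8.* Root a tree decomposition of width *k*. Attach each operation as a new leaf below a node whose bag contains it, and give the leaf the same bag. Make the tree binary by duplicating nodes.

Let *F* be the set of operations attached below a node. A wire with exactly one end in *F* has an end in the bag of that node. So there are at most *d* = 2*r*(*k*+1) such *boundary wires*.

Order all wires by the time at which they are consumed in some execution, breaking ties by port. The inputs of an operation then precede its outputs. Define a type *A_F* by reading the boundary wires of *F* in this order. An incoming wire contributes qbit ⊸ (…), an outgoing wire contributes qbit ⊗ (…), and the type ends with 1. Its width is at most *d*.

We build closed terms *M_F* : *A_F* from the leaves upwards. For a single operation, the term abstracts over the inputs, performs the operation, and returns the outputs. The bit produced by a measurement is dropped.

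For *F* = *F*₁ ⊎ *F*₂, the term binds *h*₁ and *h*₂ to the terms for *F*₁ and *F*₂. It then treats the boundary wires of these two sets in increasing order, in two stages for each wire.

1. It *obtains* the qubit *x*. If the wire leaves *F_i*, it uses let ⟨*x*, *h_i*⟩ = *h_i* in (…). If the wire comes from outside *F*, it uses λ*x*.(…).
2. It *delivers* the qubit. If the wire enters *F_j*, it uses let *h_j* = *h_j* *x* in (…). If the wire goes outside *F*, it uses ⟨*x*, …⟩.

The term ends with *h*₁; *h*₂. It is well typed because all three types list their wires in the same order. Each new judgment involves only the remainders of these three types and a bounded number of qubits, so it has width O(*d*).

At the root the type is 1. The term is linear and has no recursion, so it halts and executes each operation once. By construction, each qubit is passed from the source of its wire to the target. ∎

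## B. Evaluating the Network

*Proof of Lemma 11.*

**The Automaton.** For a node *x* of the decomposition, let *F_x* be the set of non-isolated vertices which occur below *x* but not in its bag. Every edge leaving *F_x* ends in that bag. Vertices have at most 2*r* ports, so there are O(*k*) such edges.

The state of *x* consists of its bag, the edges seen so far which meet the bag, and an approximation of *J_{F_x}*. When a vertex leaves the bags, all its edges have been seen. The automaton therefore knows whether it is isolated, and which of its ports to trace out.

The set *F_x* is the disjoint union of the sets of the children and of O(*k*) single vertices. The automaton merges the nonempty ones two at a time. To merge two sets, it takes the tensor product of their matrices and contracts the edges between them. All matrices involved have dimension 2^{O(k)}. To obtain *Z*, we also merge the non-isolated vertices of the root bag.

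**Rounding.** Write *J*′ ≈_a *J* if e^{−a}*J* ⪯ *J*′ ⪯ e^{a}*J*. Merging is bilinear, and is monotone on positive semidefinite matrices. So an exact merge of approximations of qualities *a* and *a*′ has quality *a* + *a*′.

Suppose that *J*′ ≈_a *J_F* with *a* ≤ 1, and that *b* edges leave *F*. By Lemma 10,

$$J'\ \succeq\ e^{-2}(\eta/2)^b\,\mathrm{tr}(J')\,I .$$

Let 2^σ ≤ tr *J*′ < 2^{σ+1}. Round the real and imaginary parts of the entries to multiples of 2^{σ−p}, keeping the matrix Hermitian. The error has operator norm at most 2^{b−p} tr *J*′. If

$$p\ \ge\ b\log_2(4/\eta)+\log_2(1/\delta)+4,$$

the error lies between −(δ/2)*J*′ and (δ/2)*J*′. The rounded matrix then has quality *a* + δ.

The matrices of single vertices have algebraic entries, and can be computed to the same precision in time polynomial in *p*. They have quality δ. We round after every merge. By induction, the matrix computed for a nonempty *F* has quality (2|*F*|−1)δ ≤ 2*m*δ ≤ 1. This bound does not depend on the shape of the decomposition or on earlier updates.

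Mantissas have O(*k* log(1/η) + log(1/δ) + *k*) bits. By the trace bounds in Lemma 10, exponents have O(log(*m*/η)) bits. A node is thus evaluated in time 2^{O(k)}·polylog(*m*/(ηδ)), and Th. 9 concludes the proof. ∎

*Proof of Prop. 13.* Use the same automaton without noise or rounding, in the number field generated by the entries of the gates and their complex conjugates.

Each entry of each *J_F* is a sum of 2^{O(t)} products of O(*t*) numbers from a fixed finite set. For a fixed integer *d*, multiplying it by *d*^{O(t)} gives an algebraic integer whose conjugates all have modulus 2^{O(t)}. Its coordinates in a fixed basis of the field therefore have O(*t*) bits. If it is nonzero, its norm has modulus at least 1, so the entry has modulus at least 2^{−O(t)}.

Each conditional probability of an outcome is thus computed exactly in polynomial time, and is either 0 or at least 2^{−O(t)}. With O(*t*) random bits, we can sample both outcomes with relative error at most 1/(10*t*). The probability of every run, and hence of every output, is then correct within a factor (1 ± 1/(10*t*))^t, which lies between 1/2 and 2. ∎
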